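\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bt}{\bar{\theta}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Weighted surface algebras: a short proof of periodicity}
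\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann and Skowro\'nski proved that a weighted surface algebra is periodic of period $4$ unless it is a singular disc, triangle, tetrahedral or spherical algebra. We give a short proof for the general version of these algebras, in every characteristic. It needs neither a basis of the algebra nor a computation of the syzygies of simple modules. It also yields symmetry and, outside four exceptional families, tameness.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns a large family of tame symmetric algebras attached to triangulated surfaces. The ground field $K$ is algebraically closed and of any characteristic, modules are finite-dimensional right modules, and $D=\Hom_K(-,K)$.

For a finite-dimensional algebra $A$, let $\Omega_A(M)$ be the kernel of a projective cover of the module $M$. The least $n\geq 1$ with $\Omega_A^n(M)\cong M$, if there is one, is the \emph{period} of $M$. The algebra is \emph{periodic of period $n$} if $A$ has period $n$ as a module over $A^e=A^{\mathrm{op}}\otimes_K A$. In general this is strictly stronger than periodicity of the simple modules \cite{En}.

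Blocks with generalized quaternion defect groups are periodic of period $4$ \cite{ES}. Weighted surface algebras have similar relations but arbitrarily many simple modules. Erdmann and Skowro\'nski introduced them in \cite{WSA}, generalized them in \cite{GV} by allowing virtual arrows, and amended the zero relations in \cite{Cor}. We use the amended definition; Remark~\ref{rem:old} shows that the amendment is necessary.

We give new proofs of the following results of \cite{GV,Cor}. The third is the main one.

\begin{theorem}\label{th:sym}
Every weighted surface algebra which is not isomorphic to the singular triangle algebra or the singular spherical algebra is symmetric.
\end{theorem}

\begin{theorem}\label{th:tame}
Every weighted surface algebra outside the disc, triangle, tetrahedral and spherical families of Lemma~\ref{lem:five} degenerates to the associated biserial algebra, and hence is tame.
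\end{theorem}

\begin{theorem}\label{th:main}
For a weighted surface algebra $\La$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every simple $\La$-module has period $4$.
\item $\La$ is a periodic algebra of period $4$.
\item $\La$ is not isomorphic to the singular disc, triangle, tetrahedral or spherical algebra.
\end{enumerate}
\end{theorem}

We do not revisit the growth of these algebras or the tameness of the exceptional families, which are also treated in \cite{GV}.

The proof in \cite{GV,Cor} finds a basis and the socle of $\La$, computes the syzygies of the simple modules case by case, and then builds a bimodule resolution. It quotes \cite{WSA} at vertices without virtual arrows, and it handles the exceptional families through tubular algebras, coverings and derived equivalences. The closest other work is Ladkani's \cite{L1,L2}. For triangulation quivers without virtual arrows he constructed symmetric Jacobian algebras, and deduced from $2$-Calabi--Yau categories that $\Omega^4$ is the identity of their stable module categories.

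We also take the Jacobian point of view. The relations of quaternion type produce a central element $\omega$, which ought to generate the socle. We replace the zero relations by the single requirement that the arrows annihilate $\omega$, and prove three facts about the resulting algebra.
\begin{enumerate}[(a)]
\item It is finite-dimensional, by a short induction.
\item It has a trace which is non-zero on every component of $\omega$. This trace is given by a table with five rows.
\item In the non-singular case, the requirement on $\omega$ follows from the relations of quaternion type, modulo arbitrarily long paths.
\end{enumerate}
By (a) and (c) the algebra is a finite-dimensional Jacobian algebra, and by (b) it contains every simple module. This forces it to be self-injective. The non-degeneracy of the trace, the zero relations and the periodicity then follow formally.

Several ingredients have earlier sources. Proving that a path vanishes by lengthening it indefinitely, and the first computation in Lemma~\ref{lem:flat}, go back to \cite{L1}. The weights in Lemma~\ref{lem:weights} adapt the exponents used for degenerations in \cite[Section~6]{GV}. Finite-dimensional Jacobian algebras are Gorenstein of dimension at most one \cite{Am,KR,L2}; we prove the consequence we need by a rank argument in the spirit of \cite{DWZ,BHS}. The self-duality used in Theorem~\ref{th:per} is standard for potentials \cite{Bo,HI}. The proof of Theorem~\ref{th:main} uses no result of \cite{WSA,GV,Cor}. Beyond textbook material it needs only the two general facts quoted at the end of Section~\ref{sec:def}.

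Section~\ref{sec:def} defines the algebras, and Section~\ref{sec:exc} describes the exceptional ones. In Section~\ref{sec:prop} we prove (a), (b), (c) and Theorem~\ref{th:sym}. Theorems~\ref{th:main} and~\ref{th:tame} are proved in Sections~\ref{sec:per} and~\ref{sec:type}.

\section{Weighted surface algebras and their relations}\label{sec:def}

Let $Q=(Q_0,Q_1,s,t)$ be a finite connected quiver with at least two vertices, each of which is the source of exactly two arrows and the target of exactly two arrows. Paths are composed from left to right, $e_i$ is the trivial path at $i$, and $R$ is the ideal of $KQ$ generated by the arrows. For an arrow $\theta$, we write $\bt$ for the other arrow with source $s(\theta)$.

Let $f$ be a permutation of $Q_1$ with $s(f(\theta))=t(\theta)$ and $f^3=1$. Such a pair $(Q,f)$ is called a \emph{triangulation quiver}. Every triangulated surface with oriented triangles gives one, but the surface will play no role. Put $g(\theta)=\overline{f(\theta)}$, so that $gf^2(\theta)=\bt$. As $Q$ is connected, the group generated by $f$ and $g$ is transitive on $Q_1$. Two consecutive arrows $\theta\mu$ of a path form an \emph{$f$-turn} if $\mu=f(\theta)$, and a \emph{$g$-turn} if $\mu=g(\theta)$. Exactly one of these holds.

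Fix positive integers $m_\theta$ and scalars $c_\theta\in K^*$, both constant on $g$-orbits. Let $n_\theta$ be the length of the $g$-orbit of $\theta$, and $q_\theta=m_\theta n_\theta$. An arrow $\theta$ is \emph{virtual} if $q_\theta=2$. As in \cite{GV}, we assume that all $q_\theta\geq2$, and that
\begin{equation}\label{eq:ass}
q_{\bt}\geq 3 \text{ if $\theta$ is virtual},\qquad
q_{\bt}\geq 4 \text{ if $\theta$ is a virtual loop}.
\end{equation}
We need the paths
\begin{gather*}
A_\theta=\theta g(\theta)\cdots g^{q_\theta-2}(\theta),\qquad
B_\theta=\theta A_{g(\theta)}=A_\theta f^2(\bt),\qquad
\Delta_\theta=\theta f(\theta)f^2(\theta),\\
Z_\theta=\theta\, f(\theta)\, gf(\theta),\qquad
Z'_\theta=\theta\, g(\theta)\, fg(\theta).
\end{gather*}

\begin{definition}[\cite{Cor}]\label{def}
The \emph{weighted surface algebra} of $(Q,f,m,c)$ is $\La=KQ/I$, where $I$ is generated by the following elements, for $\theta\in Q_1$:
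\begin{enumerate}[(1)]
\item $\rho_\theta=f(\theta)f^2(\theta)-c_\theta A_{g(\theta)}$;
\item $Z_\theta$, except when $f^2(\theta)$ is virtual, or $f(\bt)$ is virtual and $q_{\bt}=3$;
\item $Z'_\theta$, except when $f(\theta)$ is virtual, or $f^2(\theta)$ is virtual and $q_{f(\theta)}=3$.
\end{enumerate}
\end{definition}

In \cite{Cor} the conditions $q=3$ are written as $m=1$, $n=3$. This is equivalent, by Lemma~\ref{lem:local}(ii) below.

Let $J$ be the ideal generated by the $\rho_\theta$, and write $\equiv$ for congruence modulo $J$. The relations (1) say that $\theta f(\theta)\equiv c_{\bt}A_{\bt}$ for all $\theta$. Replacing a subpath $\theta f(\theta)$ by $A_{\bt}$ will be called a \emph{substitution}. These two paths end in different arrows, so \emph{a substitution changes the type of the turn which follows it}.

The two substitutions in $\Delta_\theta$ give
$\Delta_\theta\equiv c_\theta B_\theta\equiv c_{\bt}B_{\bt}\equiv\Delta_{\bt}$.
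Let $\omega_i$ be one of these elements, where $i=s(\theta)$, and put $\omega=\sum_i\omega_i$. Since $\Delta_\theta\theta=\theta\Delta_{f(\theta)}$, the element $\omega$ is central modulo $J$. Hence
\[
L=J+\omega R
\]
is an ideal of $KQ$.

\begin{lemma}\label{lem:four}
Modulo $J$, the element $\omega\theta$ lies in the ideal generated by any one of the paths $Z_\theta$, $Z'_\theta$, $Z_{f(\bt)}$, $Z'_{g^{-2}(\bt)}$.
\end{lemma}

\begin{proof}
These are subpaths of $\theta B_{f(\theta)}$, $\theta\Delta_{g(\theta)}$, $\Delta_{\bt}\theta$ and $B_{\bt}\theta$, respectively.
\end{proof}

For a virtual arrow $\xi$ we always use the notation
\[
\begin{gathered}
\eta=g(\xi),\\
\delta=f(\xi),\quad \alpha=f^2(\xi),\\
\beta=f(\eta),\quad \nu=f^2(\eta),
\end{gathered}
\qquad\qquad
\vcenter{\xymatrix@R=1.2pc@C=2.4pc{
& \bullet \ar[rd]^{\alpha} \\
\bullet \ar[ru]^{\delta} \ar@<-.5ex>[rr]_{\eta} && \bullet \ar@<-.5ex>[ll]_{\xi} \ar[ld]^{\beta} \\
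& \bullet \ar[lu]^{\nu}}}
\]
where vertices and arrows in the picture may coincide. Passing from $\xi$ to $\eta$ interchanges $\alpha$ with $\nu$, and $\beta$ with $\delta$. The next lemma is close to \cite[Observation~2.3]{Cor}.

\begin{lemma}\label{lem:local}
Let $\xi$ be virtual.
\begin{enumerate}[\rm(i)]
\item We have $g(\alpha)=\beta=\bar\xi$ and $g(\nu)=\delta=\bar\eta$, and none of $\alpha,\beta,\delta,\nu$ is virtual.
\item Suppose $q_\alpha=3$, and put $\gamma=g(\beta)$. Then $\alpha,\beta,\gamma$ are distinct and form a $g$-orbit, $g$ maps
$f^2(\gamma)\mapsto\nu\mapsto\delta\mapsto f(\gamma)$,
and $q_\delta\geq5$.
\item If moreover $q_\delta=5$, then $\ve=gf(\gamma)$ is fixed by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\beta=\overline{g(\eta)}=\bar\xi=gf^2(\xi)=g(\alpha)$, and symmetrically for $\delta$. Now apply \eqref{eq:ass}.

(ii) The arrow $f(\alpha)$ is virtual and $f(\beta)$ is not, so $\alpha\neq\beta$ and $n_\alpha=3$. We have $gf^2(\gamma)=\bar\gamma=f(\beta)=\nu$ and $g(\delta)=\bar\alpha=f(\gamma)$. Hence $g^4f^2(\gamma)=gf(\gamma)\neq f^2(\gamma)$, and $q_\delta\neq4$. If $q_\delta=3$, then $f^2(\gamma)=f(\gamma)=\gamma$, so $\nu=g(\gamma)=\alpha$ and $\eta=\xi$. Then $\xi$ is a loop with $q_{\bar\xi}=3$, contrary to \eqref{eq:ass}.

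(iii) Here $g(\ve)=f^2(\gamma)=\bar\ve$, so $f(\ve)=\ve$.
\end{proof}

We quote two general results. In the first, $\Ga=KQ/\mathfrak a$ for an ideal $\mathfrak a\subseteq R$, and
\[
\bP_0=\bigoplus_{i\in Q_0}\Ga e_i\otimes e_i\Ga,\qquad
\bP_1=\bigoplus_{\theta\in Q_1}\Ga e_{s(\theta)}\otimes e_{t(\theta)}\Ga .
\]
The generator of the summand of $\bP_1$ indexed by $\theta$ is written $[\theta]$.

\begin{proposition}[{see \cite{BD,BK}}]\label{prop:pres}
There is an exact sequence of $\Ga$-bimodules
\[
\mathfrak a/\mathfrak a^2\xrightarrow{\ \partial\ }\bP_1\xrightarrow{d_1}\bP_0\xrightarrow{d_0}\Ga\to0,
\]
where $d_0$ is multiplication, $d_1[\theta]=\theta\otimes e_{t(\theta)}-e_{s(\theta)}\otimes\theta$, and $\partial$ is induced by
$\theta_1\cdots\theta_r\mapsto\sum_j\theta_1\cdots\theta_{j-1}[\theta_j]\theta_{j+1}\cdots\theta_r$.
\end{proposition}

This is the computation of $\operatorname{Tor}_1^{KQ}(\Ga,\Ga)=\mathfrak a/\mathfrak a^2$ from the standard resolution of $KQ$, so $\mathfrak a$ need not be admissible.

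\begin{theorem}[{\cite[Theorem~1.4]{GSS}}]\label{th:gss}
A finite-dimensional algebra whose simple modules are all periodic is self-injective.
\end{theorem}

\section{The exceptional algebras}\label{sec:exc}

We call $(Q,f,m)$ \emph{flat} if either all $q_\theta=3$, or every $f$-orbit consists of a virtual arrow and two arrows with $q_\theta=4$.

\begin{lemma}\label{lem:five}
Up to isomorphism, the flat triples are the following five. The last column refers to \cite{GV}, where their algebras are introduced.
\[
\begin{array}{l|c|l|l}
\text{family}&|Q_1|&(n,m)\text{ on the $g$-orbits}&\\ \hline
\text{tetrahedral}&12&(3,1),(3,1),(3,1),(3,1)&\text{Example 3.2}\\
\text{disc}&4&(1,3),(3,1)&\text{Example 3.1}\\
\text{spherical}&12&(4,1),(4,1),(2,1),(2,1)&\text{Example 3.6}\\
\text{triangle}&6&(2,2),(2,2),(2,1)&\text{Example 3.3}\\
\text{triangle, second form}&6&(1,2),(1,2),(4,1)&\text{Example 3.4}
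\end{array}
\]
\end{lemma}

\begin{proof}
The pair $(Q,f)$ is determined by the permutations $f$ and $g$ of the set $Q_1$. If all $q_\theta=3$, they define a transitive action of the alternating group
$\langle f,g\mid f^3=g^3=(gf^2)^2=1\rangle$ of order $12$, in which the involution $gf^2$ has no fixed point. A stabilizer therefore has order $1$ or $3$. This gives the first two rows.

In the other case $Q_1=V\sqcup f(V)\sqcup f^2(V)$, where $V$ is the set of virtual arrows. The permutation $g$ preserves $V$, and $gf^2(\xi)=fg(\xi)$ for $\xi\in V$ by Lemma~\ref{lem:local}(i). So $g$ maps $f(V)$ onto $f^2(V)$, say $gf(\xi)=f^2h(\xi)$. This means $\overline{f^2(\xi)}=f^2h(\xi)$, so $h$ is an involution of $V$ without fixed points. From $g^2f^2(\xi)=f^2hg(\xi)$ and $g^4=1$ we get $(hg)^2=1$ on $V$. Thus $g$ and $h$ define a transitive action of the Klein four-group on $V$, and this action determines $(Q,f)$. The stabilizer is $1$, $\langle hg\rangle$ or $\langle g\rangle$, giving the last three rows.
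\end{proof}

The \emph{singular} tetrahedral, disc, spherical and triangle algebras are the algebras of the first four rows with all $c_\theta=1$.

For a flat triple, let $k$ be the least common multiple of the $m_\theta$. With $\cO$ running through the $g$-orbits, the table shows that $\sum_\cO k/m_\cO=4$. We put
\[
\lambda=\prod_\cO c_\cO^{\,k/m_\cO},
\]
and call the data $(Q,f,m,c)$ \emph{singular} if $(Q,f,m)$ is flat and $\lambda=1$.

For a path $p$, let $\underline{p}\in\bZ^{Q_1}$ count the occurrences of each arrow. Then $\underline{B}_\theta$ depends only on the $g$-orbit of $\theta$. We use the following observation twice.
\begin{itemize}
\item[($*$)] If $\sum_\cO k_\cO\underline{B}_\cO$, with $k_\cO\in\bZ$, is an integral combination of the $\underline{\Delta}_\theta$, then $(k_\cO)$ is an integral multiple of $(k/m_\cO)$.
\end{itemize}
Indeed, the coefficient $k_\cO m_\cO$ of an arrow $\theta\in\cO$ is invariant under both $f$ and $g$, so it is constant.

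\begin{proposition}\label{prop:sing}
If the data are singular, then $\La$ is isomorphic to one of the four singular algebras.
\end{proposition}

\begin{proof}
By ($*$), the assignment $\underline{\Delta}_\theta\mapsto1$, $\underline{B}_\theta\mapsto c_\theta$ defines a homomorphism from a subgroup of $\bZ^{Q_1}$ to $K^*$. As $K^*$ is divisible, it extends to a homomorphism $\sigma$ on $\bZ^{Q_1}$. The automorphism $\theta\mapsto\sigma(\underline\theta)\theta$ of $KQ$ sends $f(\theta)f^2(\theta)-A_{g(\theta)}$ to $\sigma(\underline\theta)^{-1}\rho_\theta$. So we may assume that all $c_\theta=1$.

It remains to see that the last two rows then give the same algebra. In both, eliminating the virtual arrows by their relations leaves the quiver $1\rightleftarrows2\rightleftarrows3$. Let $x,y$ be its two cycles of length two at the vertex $2$. The four remaining relations $\rho_\theta$ say that $x-y$ is annihilated on both sides by all arrows. Hence parallel paths of the same length $\geq3$ are equal. The zero relations become paths of length four from $1$ to $3$ and from $3$ to $1$, together with paths of length five, which vanish as a consequence. So the two presentations agree.
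\end{proof}

\begin{lemma}\label{lem:flat}
If $(Q,f,m)$ is flat and $\lambda\neq1$, then $L=J$.
\end{lemma}

\begin{proof}
A substitution using $\rho_\theta$ adds $\underline{B}_\theta-\underline{\Delta}_\theta$ to $\underline p$ and produces the factor $c_\theta$. Suppose four substitutions lead from a path $p$ back to $p$. By ($*$), exactly $k/m_\cO$ of them have $\theta\in\cO$. So $p\equiv\lambda p$, and $p\in J$.

If all $q_\theta=3$, we have the substitutions
\[
Z'_\theta\to Z_\theta\to Z'_{\bt}\to Z_{\bt}\to Z'_\theta .
\]
Otherwise let $\xi\in V$. Then $g(\delta)\in f^2(V)$, so $fg(\delta)$ is virtual, and we have the substitutions
\[
Z'_\delta\ \to\ \delta\alpha\beta\, g(\beta)\ \to\ Z_\eta\ \to\ \delta\, g(\delta)\,g^2(\delta)\,fg^2(\delta)\ \to\ Z'_\delta .
\]
Thus $J$ contains $Z_\theta$ for $\theta\in V$, and $Z'_\theta$ for $\theta\in f(V)$. For $\theta\in f^2(V)$ it contains $Z_{f(\bt)}$, because $\bt\in f^2(V)$. In both cases, Lemma~\ref{lem:four} gives $\omega\theta\in J$ for all $\theta$.
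\end{proof}

\section{Properties of weighted surface algebras}\label{sec:prop}

The first two results hold for all data, singular or not.

\begin{lemma}\label{lem:fin}
We have $R^N\subseteq L\subseteq I$, where $N=2\max_\theta q_\theta+1$.
\end{lemma}

\begin{proof}
Suppose a path has two $f$-turns separated by $r$ turns of type $g$. If $r=0$, it contains some $\Delta_\theta$. If $r>0$, a substitution at the first of the two $f$-turns changes the next turn into an $f$-turn, and so lowers $r$ by one. By induction, every path with two $f$-turns lies in $J+\omega KQ$. A path of length $N-1$ with at most one $f$-turn contains some $B_\theta$, so it also lies in $J+\omega KQ$. Hence $R^N\subseteq L$.

We deduce $\omega\theta\in I$ from Lemma~\ref{lem:four}. If neither $f(\theta)$ nor $f^2(\theta)$ is virtual, then $Z'_\theta\in I$. If $f^2(\theta)$ is virtual, then so is $\bt$, and $Z'_{g^{-2}(\bt)}=Z'_{\bt}\in I$. Finally, let $f(\theta)$ be virtual. Then $Z_\theta\in I$, unless $\bt$ is an arrow $\alpha$ as in Lemma~\ref{lem:local}(ii). But in that case $f(\theta)=f^2(\gamma)$ would not be virtual.
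\end{proof}

\begin{proposition}\label{prop:trace}
There is a linear form $\vf$ on $KQ$ such that $\vf(ab)=\vf(ba)$ for all $a,b$, $\vf(I)=0$, and $\vf(\Delta_\theta)=1$ for all arrows $\theta$.
\end{proposition}

\begin{proof}
Let $\vf$ take the values below on the listed cycles and all their rotations, and let it vanish on every other path. Here $\theta$ runs through all arrows and $\xi$ through the virtual ones, with the notation of Lemma~\ref{lem:local}. The turns are read cyclically.
\[
\begin{array}{c|l|l|l|l}
\text{row}&\text{cycle}&\text{present if}&\text{turns}&\text{value}\\ \hline
1&B_\theta&&g\cdots g&c_\theta^{-1}\\
2&\Delta_\theta&&fff&1\\
3&\delta\alpha\beta\nu&&fgfg&c_\xi\\
4&f(\gamma)f^2(\gamma)\nu\delta&q_\alpha=3&fggg&c_\xi c_\alpha\\
5&\ve^2&q_\alpha=3,\ q_\delta=5&ff&c_\xi c_\alpha c_\delta
\end{array}
\]
The turns of a cycle determine its row. A cycle in row $3$ determines $\{\xi,\eta\}$, and a cycle in row $4$ or $5$ determines $\gamma$, hence $\xi=fg(\gamma)$. So $\vf$ is well defined, and $\vf(ab)=\vf(ba)$.

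To obtain $\vf(J)=0$, we check that $\vf(pf(\theta)f^2(\theta))=c_\theta\vf(pA_{g(\theta)})$ whenever one of these two paths is listed. A substitution at any $f$-turn of a cycle in row $j$ gives a cycle in row $j-1$. The values agree, by the relations $\rho_\theta$ for $j=2$, and by
\[
\delta\alpha\equiv c_\xi\eta,\quad \beta\nu\equiv c_\xi\xi,\qquad
f(\gamma)f^2(\gamma)\equiv c_\alpha\alpha\beta,\qquad
\ve^2\equiv c_\delta f^2(\gamma)\nu\delta f(\gamma)
\]
for $j=3,4,5$. Conversely, by Lemma~\ref{lem:local}, a path $A_\mu$ occurs in a listed cycle only
\begin{itemize}
\item in row $1$, at any position;
\item in row $2$, as a virtual arrow;
\item in row $3$, as $\alpha\beta$ if $q_\alpha=3$, or as $\nu\delta$ if $q_\delta=3$;
\item in row $4$, as $f^2(\gamma)\nu\delta f(\gamma)$ if $q_\delta=5$.
\end{itemize}
In each case, reversing the substitution gives a cycle in the next row. Hence $\vf(J)=0$.

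The only paths $Z_\theta$ or $Z'_\theta$ occurring in listed cycles are $Z_\delta,Z'_\alpha,Z_\beta,Z'_\nu$ in row~$3$, and $Z_{f(\gamma)},Z'_\delta$ in row~$4$. These are the exceptions in Definition~\ref{def}. So $\vf(I)=0$.
\end{proof}

In particular, $\La$ is finite-dimensional and all arrows are non-zero in $\La$. Therefore $\La$ is an indecomposable algebra with no simple projective module.

Given numbers $u(\theta)$ for $\theta\in Q_1$, the \emph{weight} $u(p)$ of a path is the sum over its arrows.

\begin{lemma}\label{lem:weights}
If $(Q,f,m)$ is not flat, there are positive rational weights with $u(B_\theta)=1$ and $u(\Delta_\theta)<1$ for all $\theta$.
\end{lemma}

\begin{proof}
Put $u(\theta)=1/q_\theta$, except on the orbits $\{\alpha,\beta,\gamma\}$ of Lemma~\ref{lem:local}(ii), where we put $u(\alpha)=u(\beta)=\frac14$ and $u(\gamma)=\frac12$. This is unambiguous, since $\gamma$ is the only one of the three whose $f$-orbit contains no virtual arrow. Clearly $u(B_\theta)=1$. There are three kinds of $f$-orbits.
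\begin{itemize}
\item For $\xi$ virtual, $u(\Delta_\xi)\leq\frac12+\frac14+\frac14$. If one of $q_\alpha,q_\delta$ is $3$, the other is at least $5$. So equality forces $q_\alpha=q_\delta=4$.
\item For an arrow $\gamma$ as above, $u(\Delta_\gamma)\leq\frac12+\frac15+\frac15<1$.
\item In all other cases $u(\Delta_\theta)\leq\frac13+\frac13+\frac13$, and equality forces $q=3$ on the whole orbit.
\end{itemize}
If $u(\Delta_\theta)=1$ for all $\theta$, then the arrows with $q_\theta=3$ form a set stable under $f$ and $g$, and the triple is flat. So the $f$-stable set $U=\{\theta\mid u(\Delta_\theta)<1\}$ is not empty. If $U\neq Q_1$, there is $\theta\in U$ with $g(\theta)\notin U$. Moving a small amount of weight from $g(\theta)$ to $\theta$ preserves the weights of all $B_\mu$ and enlarges $U$. Repeat this until $U=Q_1$.
\end{proof}

\begin{proposition}\label{prop:jac}
If the data are not singular, then $L=J+L^2$.
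\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flat} we may assume that the triple is not flat. Take $u$ as in Lemma~\ref{lem:weights}, and let $p$ be a path of weight greater than $1$. If $p$ has no $f$-turn, it begins with some $B_\theta\theta$. Replacing $B_\theta$ by $B_{\bt}$ keeps the weight and creates an $f$-turn. A substitution at an $f$-turn raises the weight by one of the finitely many positive numbers $1-u(\Delta_\mu)$. Iterating, we see that $p$ is congruent to scalar multiples of arbitrarily long paths. Thus
\begin{equation}\label{eq:heavy}
p\in J+R^{2N}\subseteq J+L^2\qquad\text{whenever }u(p)>1.
\end{equation}
This applies to $B_\theta\theta$, so $\omega R\subseteq J+L^2$.
\end{proof}

Assume now that the data are not singular, and put $\Ga=KQ/L$. Let $w(p)$ be the coefficient of the path $p$ in
$\sum_\theta\theta\rho_\theta=\sum_\theta(\Delta_\theta-c_\theta B_\theta)$.
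It is invariant under rotation, so
\begin{equation}\label{eq:rot}
w(\theta x\mu y)=w(\mu y\theta x)
\end{equation}
for arrows $\theta,\mu$ and paths $x,y$. By Proposition~\ref{prop:jac}, the $\rho_\theta$ generate the $\Ga$-bimodule $L/L^2$. Hence Proposition~\ref{prop:pres} gives an exact sequence
\begin{equation}\label{eq:pres}
\bP_2\xrightarrow{d_2}\bP_1\xrightarrow{d_1}\bP_0\xrightarrow{d_0}\Ga\to0,
\end{equation}
where $\bP_2=\bigoplus_\theta\Ga e_{t(\theta)}\otimes e_{s(\theta)}\Ga$ has generators $[\theta]^*$, and
\[
d_2[\theta]^*=\partial\rho_\theta=\sum_{\mu,x,y}w(\theta x\mu y)\,x[\mu]y .
\]

\begin{proposition}\label{prop:sym}
If the data are not singular, then $\La=\Ga$, and $\La$ is symmetric with symmetrizing form $\vf$.
\end{proposition}

\begin{proof}
For $\Ga$-modules $X,Y$ put
\begin{align*}
\chi(X,Y)&=\dim\Hom_\Ga(X,Y)-\dim\Ext^1_\Ga(X,Y),\\
C(X,Y)&=\textstyle\bigoplus_{\theta}\Hom_K(Xe_{s(\theta)},Ye_{t(\theta)}).
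\end{align*}
The sequence \eqref{eq:pres} splits as a sequence of left modules. So applying $X\otimes_\Ga-$ and then $\Hom_\Ga(-,Y)$ gives a complex
\[
\textstyle\bigoplus_i\Hom_K(Xe_i,Ye_i)\longrightarrow C(X,Y)\xrightarrow{H_{X,Y}}DC(Y,X)
\]
which computes $\Hom_\Ga(X,Y)$ and $\Ext^1_\Ga(X,Y)$. The last term has been identified by the trace pairing. Composing maps from left to right, and writing $x_X$ for the action of $x$ on $X$, we have
\[
H_{X,Y}(h)(h')=\sum_{\theta,\mu,x,y}w(\theta x\mu y)\tr(h'_\theta\,x_X\,h_\mu\,y_Y).
\]
By \eqref{eq:rot}, $H_{Y,X}$ is the transpose of $H_{X,Y}$, so they have the same rank. Therefore
\[
\chi(X,Y)-\chi(Y,X)=\dim C(Y,X)-\dim C(X,Y).
\]
Take $Y=\Ga$. Since $\chi(\Ga,X)=\dim X$, we find that $\chi(-,\Ga)$ is additive on short exact sequences.

In $\Ga$ we have $\omega_iR=0$, and $\omega_i\neq0$ because $\vf(L)=0$ and $\vf(\omega_i)=1$. So every simple module is isomorphic to a right ideal $S=K\omega_i$. The exact sequence
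\[
0\to\Hom_\Ga(\Ga/S,\Ga)\to\Hom_\Ga(\Ga,\Ga)\to\Hom_\Ga(S,\Ga)\to\Ext^1_\Ga(\Ga/S,\Ga)\to0
\]
gives $\dim\Hom_\Ga(S,\Ga)=\chi(\Ga,\Ga)-\chi(\Ga/S,\Ga)=\chi(S,\Ga)$. Hence $\Ext^1_\Ga(S,\Ga)=0$ for all simple $S$, and $\Ga$ is self-injective.

Now $e_i\Ga$ has a simple socle, which must be $K\omega_i$. So every non-zero two-sided ideal of $\Ga$ contains some $\omega_i$, and is not annihilated by $\vf$. Applied to the radical of the bilinear form $\vf(ab)$, this shows that $\vf$ is symmetrizing. Applied to $I/L$, it shows that $I=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
By Propositions~\ref{prop:sing} and~\ref{prop:sym}, only the case where all $q_\theta=3$ remains. Then all $Z_\theta$ and $Z'_\theta$ lie in $I$, so $\La$ is spanned by the elements $e_i,\theta,A_\theta,\omega_i$. On these, $\vf(ab)$ is non-zero exactly when $\{a,b\}$ is $\{e_i,\omega_i\}$ or $\{\theta,A_{g(\theta)}\}$. So the form is non-degenerate.
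\end{proof}

\section{Periodicity}\label{sec:per}

If $\Omega^n_{\La^e}(\La)\cong\La$, then $\Omega^n_\La(S)\cong S$ for every simple module $S$. Indeed, tensoring the bimodule resolution with $S$ shows that $S$ is the direct sum of $\Omega^n_\La(S)$ and a projective module, and $S$ is not projective.

\begin{theorem}\label{th:per}
If the data are not singular, then the algebra $\La$ and all its simple modules have period $4$.
\end{theorem}

\begin{proof}
We use \eqref{eq:pres}, with $\Ga=\La$. As $\vf$ is symmetrizing, the pairing
\[
\big\langle a[\theta]^*b,\ a'[\mu]b'\big\rangle=
\begin{cases}\vf(ba')\vf(b'a)&\text{if }\theta=\mu,\\0&\text{otherwise}\end{cases}
\]
gives an isomorphism of bimodules $\bP_2\cong D\bP_1$. In the same way $\bP_0\cong D\bP_0$, and also $\La\cong D\La$. We have
\[
\big\langle a[\theta]^*b,\ d_2(a'[\mu]^*b')\big\rangle=\sum_{x,y}w(\mu x\theta y)\,\vf(ba'x)\,\vf(b'ay).
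\]
By \eqref{eq:rot}, the bilinear form $\langle-,d_2(-)\rangle$ on $\bP_2$ is symmetric. So $\Ker d_2$ is the orthogonal of the image of $d_2$, that is,
\[
\Ker d_2\cong D\Coker d_2\cong D\Ker d_0 .
\]
Splicing \eqref{eq:pres} with the dual of $0\to\Ker d_0\to\bP_0\to\La\to0$ gives an exact sequence of bimodules
\[
0\to\La\to\bP_0\to\bP_2\to\bP_1\to\bP_0\to\La\to0 .
\]
The bimodule $\La$ is indecomposable and not projective. Hence $\Omega^4_{\La^e}(\La)\cong\La$, and $\Omega^4_\La(S)\cong S$ for all simple $S$.

It remains to exclude $\Omega^2_\La(S)\cong S$, where $S$ is the top of $P=e_i\La$. In that case the projective cover of $\rad P$ would be the injective envelope of $S$, which is $P$. Then $\rad P=aP$ for some $a\in e_i\La e_i$, and all composition factors of $P$ would be isomorphic to $S$. But some arrow leads from $i$ to another vertex, and it is non-zero in $\La$.
\end{proof}

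For the converse we count relations.

\begin{proposition}\label{prop:conv}
Let $\mathfrak a$ be an ideal of $KQ$ which contains a power of $R$ and is generated by $J$ and some paths, each having an $f$-turn. Put $A=KQ/\mathfrak a$. If $\Omega^4_A(S)\cong S$ for all simple $A$-modules $S$, then $\mathfrak a\subseteq J+R^r$ for every $r$.
\end{proposition}

\begin{proof}
Let $P^\bullet$ be the minimal projective resolution of $E=A/\rad A$, and let $p_j$ be the number of indecomposable summands of $P^j$. By Theorem~\ref{th:gss}, $A$ is self-injective, so $0\to E\to P^3\to P^2$ is a minimal injective copresentation. Hence $p_2=\dim\Ext^1_A(E,E)=p_1$.

In the exact sequence $0\to\mathfrak a/R\mathfrak a\to R/R\mathfrak a\to\rad A\to0$, the middle term is a projective $A$-module with $|Q_1|$ indecomposable summands. So $\mathfrak a/R\mathfrak a$ is the direct sum of $\Omega^2_A(E)$ and $|Q_1|-p_1$ indecomposable projectives. Passing to tops, we get
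\[
\dim\mathfrak a/(R\mathfrak a+\mathfrak aR)=p_2+|Q_1|-p_1=|Q_1| .
\]

The path $A_{g(\theta)}$ has no $f$-turn, and has no proper subpath of the form $A_\mu$. Its coefficient is therefore a linear form on $KQ$ which vanishes on $R\mathfrak a+\mathfrak aR$ and on $\rho_\mu$ for $\mu\neq\theta$, but not on $\rho_\theta$. So the $\rho_\theta$ are linearly independent modulo $R\mathfrak a+\mathfrak aR$. The dimension count gives $\mathfrak a=J+R\mathfrak a+\mathfrak aR$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (iii) holds, the data are not singular by Proposition~\ref{prop:sing}. Then Theorem~\ref{th:per} gives (i) and (ii).

Each of (i) and (ii) implies that $\Omega^4_\La(S)\cong S$ for all simple $S$. We show that this fails when the triple is flat and all $c_\theta=1$. Map $KQ$ to the algebra of $Q_0\times Q_0$ matrices over $K[z]$, sending $e_i$ to the matrix unit $E_{ii}$ and $\theta$ to $z^{12/q_\theta}E_{s(\theta),t(\theta)}$. Both $\Delta_\theta$ and $B_\theta$ acquire degree $12$, so $J$ is mapped to zero. The image of $R^r$ is divisible by $z^r$, and every path has non-zero image. Hence no path lies in $J+R^r$ for all $r$. Since $I$ contains paths, Proposition~\ref{prop:conv} with $\mathfrak a=I$ completes the proof.
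\end{proof}

\begin{remark}\label{rem:old}
The definition printed in \cite{GV} omits the second exception in each of (2) and (3). If the situation of Lemma~\ref{lem:local}(ii) does not occur, the two definitions coincide. If it does occur, the printed ideal $\mathfrak a$ contains $I$ properly, by row $4$ of the table for $\vf$. Since $J+R^N\subseteq I$, Proposition~\ref{prop:conv} shows that $KQ/\mathfrak a$ then satisfies neither (i) nor (ii) of Theorem~\ref{th:main}.
\end{remark}

\section{Degeneration and tameness}\label{sec:type}

The biserial algebra $B$ associated with $(Q,f,m,c)$ is the quotient of $KQ$ by all $\theta f(\theta)$ and $c_\theta B_\theta-c_{\bt}B_{\bt}$. It is a Brauer graph algebra, and the socle of $e_{s(\theta)}B$ is spanned by $B_\theta$. Being special biserial, $B$ is tame \cite{WW}. By Geiss' theorem \cite{Ge}, an algebra which degenerates to a tame algebra is tame.

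\begin{proof}[Proof of Theorem~\ref{th:tame}]
The triple is not flat, so we can take $u$ as in Lemma~\ref{lem:weights}. Filter $\La$ by the ideals spanned by the paths of weight at least $j$. The associated graded algebra $\gr\La$ is generated by the $e_i$ and the arrows. It satisfies the relations of $B$, because $A_{\bt}$ is heavier than $\theta f(\theta)$, while $B_\theta$ and $B_{\bt}$ have equal weight. By \eqref{eq:heavy}, paths of weight greater than $1$ vanish in $\La$, so each $B_\theta$ remains non-zero in $\gr\La$. The surjection $B\to\gr\La$ is therefore an isomorphism.

Finally, $\La$ degenerates to $\gr\La$. To see this, scale $u$ to have integer values, choose a basis adapted to the filtration, and multiply its elements of degree $j$ by $z^j$. The structure constants become polynomials in $z$, which define $\La$ for $z\neq0$ and $\gr\La$ for $z=0$.
\end{proof}

\end{document}
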